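\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\calE{\mathcal{E}}
\def\calP{\mathcal{P}}
\def\calT{\mathcal{T}}
\def\law{\mathrm{law}}
\def\pool{\mathrm{pool}}

\title{Rate of convergence of deep softmax attention\\ to its infinite-context limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a softmax transformer of depth $L$ whose context consists of $n$ iid tokens from a $K$-subgaussian distribution. We determine the worst-case rate $n^{-\beta+o(1)}$ at which its output approaches the infinite-context limit, for every depth and all bounds on the norms of the weights. The exponent depends on one number $H_\ell$ per layer, the product of the subgaussian scales of the queries and the keys. For the root mean square error it is $\beta=\frac12\prod_{\ell}\min\{1,1/(4H_\ell^2)\}$. For the $L^p$ error with $1\le p<2$, and for the pooled output, it is given by a truncated continued fraction. In particular, if all $H_\ell$ equal $H$, the pooled output has the parametric exponent if and only if $2H\cos\frac{\pi}{2L+2}\le1$. The upper bounds hold in every dimension and are attained in a dimension depending only on $L$. When $\beta<1/2$, no other function of the $n$ tokens has a better exponent. This answers the sharpness question of~\cite{BLPV} for the subgaussian class; for Gaussian tokens and one layer it was answered in~\cite{Yang}. We also find the optimal H\"older exponent of a deep transformer in the Wasserstein distance $W_p$, $1\le p\le2$.
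\end{abstract}

\section{Introduction and main results}

Given a probability measure $\nu$ on $\RR^d$ (the context) and a vector $q\in\RR^d$ (the query), softmax attention returns the tilted mean
$$m_\nu(q)=\frac{\int y\,e^{\langle q,y\rangle}\,\nu(dy)}{\int e^{\langle q,y\rangle}\,\nu(dy)}\,.$$
A transformer~\cite{Vaswani} of depth $L$ consists of layers
$$T_\ell[\nu](x)=F_\ell\Big(x+\sum_h V_{\ell h}\,m_\nu(A_{\ell h}x)\Big),\qquad \ell=1,\dots,L,$$
where $h$ runs over finitely many heads, $A_{\ell h}$ and $V_{\ell h}$ are $d\times d$ matrices, and $F_\ell:\RR^d\to\RR^d$ is a Lipschitz feed-forward block. We fix positive numbers $a_\ell,v_\ell,f_\ell$ and call the transformer \emph{admissible} if
$$\max_h\|A_{\ell h}\|\le a_\ell,\qquad \sum_h\|V_{\ell h}\|\le v_\ell,\qquad \mathrm{Lip}(F_\ell)\le f_\ell\,.$$
The context of each layer is the distribution of the tokens entering it. Thus an input distribution $\PP$ defines maps
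$$G_0^\PP=\mathrm{id},\qquad G_\ell^\PP=T_\ell\big[(G_{\ell-1}^\PP)_\#\PP\big]\circ G_{\ell-1}^\PP\,,$$
and an output distribution $\calT(\PP)=(G_L^\PP)_\#\PP$. See~\cite{VBT,SABP,GLPR,CACP} for this measure-theoretic description.

Let $X_1,X_2,\dots$ be iid with law $\PP$, and let $\PP_n$ be the empirical measure of the first $n$ of them. The ordinary transformer with $n$ tokens outputs $G_L^{\PP_n}(X_i)$, and its infinite-context limit outputs $G_L^\PP(X_i)$. We are interested in the tokenwise and pooled errors
\begin{align*}
\calE_p(n)&=\Big(\frac1n\sum_{i=1}^n\big|G_L^{\PP_n}(X_i)-G_L^\PP(X_i)\big|^p\Big)^{1/p},\\
\calE_\pool(n)&=\Big|\frac1n\sum_{i=1}^nG_L^{\PP_n}(X_i)-\int G_L^\PP\,d\PP\Big|\,.
\end{align*}
For bounded tokens the rate is $n^{-1/2}$, but the constant is exponentially large in the radius. Bohbot, Letrouit, Peyr\'e and Vialard~\cite{BLPV} observed slower power laws on both synthetic and real data. To explain them, they studied tokens that are $K$-subgaussian, meaning that
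$$\EE\,e^{\langle q,X\rangle}\le e^{K^2|q|^2/2}\qquad\forall q\in\RR^d\,.$$
For one layer they proved that pooled statistics converge at rate $n^{-1/(2+64H^2)}$ up to logarithms, where $H=\|A\|K^2$ is the \emph{horizon} of the layer. They raised the question of sharpness~\cite[Section 7]{BLPV}, and Yang~\cite{Yang} answered it for an attention layer with Gaussian tokens. To our knowledge, the exponent for the subgaussian class was not known at any depth.

To state the answer, define the scales and horizons of the successive layers by
\begin{equation}\label{eq:horizon}
K_1=K,\qquad H_\ell=a_\ell K_\ell^2,\qquad K_{\ell+1}=f_\ell K_\ell(1+2v_\ell H_\ell)\,.
\end{equation}
For $H>0$ and $0<u\le1$ let
\begin{equation}\label{eq:psi}
\psi_H(u)=\min_{w\ge0}\big\{uw^2+(1-2Hw)_+\big\}=
\begin{cases}1-H^2/u,& u\ge2H^2,\\ u/(4H^2),& u\le2H^2,\end{cases}
\end{equation}
and put
\begin{equation}\label{eq:beta}
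\phi_H(u)=\min\{u,\psi_H(u)\},\qquad \Phi=\phi_{H_1}\circ\cdots\circ\phi_{H_L},\qquad \beta_p=\min\Big\{\frac12,\ \Phi\Big(\frac1p\Big)\Big\}.
\end{equation}

Our results are as follows.
\begin{enumerate}
\item Theorem~\ref{th:rate} shows that $\beta_p$ is the worst-case exponent of $\calE_p$ for $1\le p\le2$, and that $\beta_1$ is the worst-case exponent of $\calE_\pool$. For one layer the pooled exponent is $\min\{\frac12,\frac1{4H^2}\}$. For $p=2$ the losses of the layers multiply:
\begin{equation}\label{eq:product}
\beta_2=\frac12\prod_{\ell=1}^L\min\Big\{1,\frac1{4H_\ell^2}\Big\}.
\end{equation}
\item The same theorem shows that the slow rates are minimax rates. They cannot be improved by changing the temperature with $n$, by reweighting the tokens, or by any other processing of the sample.
\item Theorem~\ref{th:holder} shows that the optimal H\"older exponent of $\PP\mapsto\calT(\PP)$ in $W_p$ is $p\,\Phi(1/p)$.
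\end{enumerate}

When all layers have the same horizon, the boundary of the parametric region has a closed form.

\begin{corollary}\label{cor:constant}
Suppose $H_1=\dots=H_L=H$. Then $\beta_2=1/2$ if and only if $H\le1/2$, and $\beta_1=1/2$ if and only if
$$H\le\frac1{2\cos\frac{\pi}{2L+2}}\,.$$
For fixed $H>1/2$, both exponents are of order $(2H)^{-2L}$ as $L\to\infty$.
\end{corollary}

Pooling therefore enlarges the parametric region of a shallow network, but the gain vanishes with depth.

\subsection{Main results and proof ideas}

\begin{theorem}\label{th:rate}
Fix $K>0$, $p\in[1,2]$ and $\epsilon>0$, and let $\beta_p$ be given by~\eqref{eq:beta}.
\begin{enumerate}
\item (Lower Bound) For every $d\ge(L+1)2^L+1$ there are an admissible transformer with at most two heads per layer and linear $F_\ell$, a $K$-subgaussian distribution $\PP$ on $\RR^d$, and integers $n_k\to\infty$ such that almost surely
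$$\calE_p(n_k)\ge n_k^{-\beta_p-\epsilon}\qquad\text{for all large }k\,.$$
If $\beta_p<1/2$, this remains true for the same transformer when the outputs $G_L^{\PP_n}(X_i)$ are replaced by arbitrary measurable functions of $(X_1,\dots,X_n)$, with $\PP$ depending on these functions.
\item (Upper Bound) For every $d\ge1$, every admissible transformer on $\RR^d$ and every $\delta>0$ there is a constant $C$ such that, for all $K$-subgaussian $\PP$ and all $n\ge1$, with probability at least $1-\delta$,
$$\calE_p(n)\le Cn^{-\beta_p+\epsilon}\,.$$
\end{enumerate}
For $p=1$ both parts also hold with $\calE_\pool$ in place of $\calE_1$.
\end{theorem}

\paragraph{Previous results.} The one-layer exponent $1/(2+64H^2)$ is~\cite[Theorem 5.3]{BLPV}. Corollaries D.6 and D.7 there give upper bounds for the mean square error and for compositions of layers. Boursier and Boyer~\cite{BB} independently proved polynomial upper bounds for one layer. Baptista et al.~\cite{BCCSV} obtain an attention error of order $n^{-1/2}$ for unbounded tokens under a condition linking the tails of the queries and the keys. For Gaussian tokens, Yang~\cite{Yang} shows that the parametric rate ends at $H=1/\sqrt2$ for the tokenwise squared error and at $H=1$ for the pooled mean. By Corollary~\ref{cor:constant}, the corresponding one-layer thresholds for the subgaussian class are $1/2$ and $1/\sqrt2$.

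\begin{proof}[Proof Idea.]
Here is an informal reading of~\eqref{eq:psi}. Say that a token has level $t$ if its norm is $tK\sqrt{2\log n}$, so that such tokens have frequency at most about $n^{-t^2}$. In a layer of horizon $H$, a query of level $t$ can give weight $n^{-(s^2-2Hst)_+}$ to the keys of level $s$. Tokens of level slightly above $1$ influence the limit but are absent from the sample. The resulting error travels along a chain of increasingly common tokens, one step per layer. A step from level $s$ to level $ws$ reduces the size of the error and increases its frequency, and $\psi_H$ is the best trade-off between the two. The other term in $\phi_H$ corresponds to skipping the layer through the residual connection.

The proof rests on two propositions. The first says that errors cannot spread faster than along such a chain. It is proved by tracking a family of $L^p$ norms through the layers.

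\begin{proposition}\label{prop:upper}
Fix an admissible transformer, $p,r\in[1,2]$, $M\ge1$ and $\epsilon>0$. There is a constant $C$ with the following property. Let $0<\tau\le1$, and let $\rho,\zeta\ge0$ and $Y_\ell,Y'_\ell\in\RR^d$ $(0\le\ell\le L)$ be random variables on one probability space such that
$$\EE\big[(1+\zeta^2)e^{\rho^2/2}\big]\le M,\qquad |Y_\ell|,|Y_\ell'|\le K_{\ell+1}\rho+M,\qquad \|Y_0-Y_0'\|_r\le\tau\,,$$
and, for $1\le\ell\le L$,
\begin{equation}\label{eq:defect}
Y_\ell=T_\ell[\law(Y_{\ell-1})](Y_{\ell-1}),\qquad
\big|Y'_\ell-T_\ell[\law(Y'_{\ell-1})](Y'_{\ell-1})\big|\le\tau\zeta e^{H_\ell^2\rho^2+M\rho}\,.
\end{equation}
Then $\|Y_L-Y_L'\|_p\le C\tau^{\min\{1,\,r\Phi(1/p)\}-\epsilon}$.
\end{proposition}

The second realizes a nearly optimal chain at infinitely many scales at once. At the $k$-th scale, a number $\xi_k$ is stored in very rare tokens and passed down the chain.

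\begin{proposition}\label{prop:lower}
Fix $p\in[1,2]$, $\epsilon>0$ and $d\ge(L+1)2^L+1$, and let $N_k=\exp((k!)^2/2)$. There exist an admissible transformer with at most two heads per layer and linear $F_\ell$, a probability vector $\pi$ on a countable set of labels, and distributions
$$\PP^\xi=\sum_\alpha\pi_\alpha\delta_{x_\alpha(\xi)},\qquad \xi=(\xi_k)_{k\ge1}\in[0,1]^{\mathbb N},$$
with the following properties.
\begin{enumerate}
\item[(a)] Every $\PP^\xi$ is $K$-subgaussian.
\item[(b)] Only two of the points $x_\alpha(\xi)$ depend on $\xi_k$. Their total mass is at most $1/N_k$, and they depend on $\xi_k$ only through their last coordinates, which are $\pm K\xi_k$.
\item[(c)] The last coordinate of $G_L^{\PP^\xi}(x_\alpha(\xi))$ equals $\sum_k\lambda_k(\alpha)\xi_k$, where the coefficients do not depend on $\xi$ and $\sup_\alpha\sum_k|\lambda_k(\alpha)|<\infty$.
\item[(d)] There are labels $\alpha_k$ and numbers $0<u_0\le\Phi(1/p)+\epsilon$ and $0<t\le1$, with $t<1$ if $u_0<1/p$, such that as $k\to\infty$
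$$\pi_{\alpha_k}=N_k^{-t^2+o(1)},\qquad \pi_{\alpha_k}^{1/p}\lambda_k(\alpha_k)\ge N_k^{-u_0-o(1)}\,.$$
If $p=1$, then also $\sum_\alpha\pi_\alpha\lambda_k(\alpha)\ge N_k^{-u_0-o(1)}$.
\end{enumerate}
\end{proposition}

A sample of size much smaller than $N_k$ is unlikely to contain any information about $\xi_k$, which gives the lower bound.
\end{proof}

\begin{remark}
The constant $f_L$ does not enter $\beta_p$. Hence a Lipschitz test function can be absorbed into $F_L$, and the upper bound for $\calE_\pool$ covers the Lipschitz statistics of~\cite{BLPV}. Tokens that are subgaussian with a matrix parameter $\Sigma$ are covered by the change of variables $x\mapsto\Sigma^{-1/2}x$. For one head this gives $H_1=\|\Sigma^{1/2}A\Sigma^{1/2}\|$, which is the horizon of~\cite{BLPV}.
\end{remark}

\begin{remark}
As in~\cite[Theorem 5.3]{BLPV}, the rates are at a fixed confidence level. We do not determine the rates in expectation, which can be different~\cite{Yang}, or the factor $n^{o(1)}$. Nor do we claim that $\beta_p$ is attained in every dimension. Remark~\ref{rem:small} describes a smaller example, with one head in dimension $L+2$.
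\end{remark}

The two propositions also give the regularity of $\calT$ in the Wasserstein distance.

\begin{theorem}\label{th:holder}
Let $p\in[1,2]$ and $\theta_p=p\,\Phi(1/p)$. If $0<\theta<\theta_p$, then for every admissible transformer there is a constant $C$ such that
\begin{equation}\label{eq:holder}
W_p\big(\calT(\PP),\calT(\QQ)\big)\le C\,W_p(\PP,\QQ)^\theta\qquad\text{for all $K$-subgaussian }\PP,\QQ\,.
\end{equation}
If $\theta>\theta_p$ and $d\ge(L+1)2^L+1$, there is an admissible transformer for which~\eqref{eq:holder} fails for every $C$.
\end{theorem}

\begin{remark}
Attention is Lipschitz on bounded sets but not globally~\cite{KPM,CAP}. Stability of transformers on subgaussian inputs was established by Cole, Nelsen and Furuya~\cite{CNF}; the contribution of Theorem~\ref{th:holder} is the exact exponent. For one layer, $\theta_2=\min\{1,1/(4H^2)\}$, while $\theta_1=1-H^2$ for $H^2\le1/2$ and $\theta_1=1/(4H^2)$ otherwise.
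\end{remark}

\subsection{Organization of this Paper}
Propositions~\ref{prop:upper} and~\ref{prop:lower} are proved in Sections~\ref{sec:prop-upper} and~\ref{sec:prop-lower}. Sections~\ref{sec:lower} and~\ref{sec:upper} deduce the two parts of Theorem~\ref{th:rate}, and Section~\ref{sec:holder} deduces Theorem~\ref{th:holder}. The appendix contains a criterion for subgaussianity and the proof of Corollary~\ref{cor:constant}.

\subsection{Notations}\label{sec:notation}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\|Y\|_p=(\EE|Y|^p)^{1/p}$, and $G_\#\PP$ for the image of $\PP$ under $G$. The distance $W_p(\PP,\QQ)$ is the minimum of $\|X-X'\|_p$ over couplings of $X\sim\PP$ and $X'\sim\QQ$. Constants $C$ may change from line to line. They may depend on the transformer and the fixed parameters of a statement, but not on $n$, $\tau$, $k$ or the distribution.

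Let $\calP(K,M)$ be the set of distributions with $\int e^{|x|^2/(2K^2)}d\PP\le M$. Averaging the definition of subgaussianity over $q\sim\mathcal N(0,\tilde K^{-2}I_d)$ shows that every $K$-subgaussian distribution lies in $\calP\big(\tilde K,(1-K^2/\tilde K^2)^{-d/2}\big)$ for all $\tilde K>K$. Since $\phi_H(u)$ is continuous in $(H,u)$, the number $\Phi(1/p)$ is continuous in $K$. \emph{It therefore suffices to prove both upper bounds for the classes $\calP(K,M)$.}

The function $\phi_H$ is nondecreasing, and
\begin{equation}\label{eq:linear}
\phi_H(u)=u\min\Big\{1,\frac1{4H^2}\Big\}\qquad\text{for }u\le\frac12\,.
\end{equation}
This is immediate if $u\le2H^2$. If $2H^2<u\le1/2$, then $4H^2<1$ and $\psi_H(u)>1/2\ge u$. Formula~\eqref{eq:product} follows from~\eqref{eq:linear}.

\section{Proof of Proposition~\ref{prop:upper}}\label{sec:prop-upper}

We first bound the attention weights and the attention output of a single query. The factor $2$ in the second bound is the origin of the recursion~\eqref{eq:horizon}.

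\begin{lemma}\label{lem:tilt}
Let $\rho\ge0$ satisfy $\EE e^{\rho^2/2}\le M$, and let $Y\sim\nu$ satisfy $|Y|\le\kappa\rho+M$ with $\kappa>0$. Put $w_q=e^{\langle q,Y\rangle}/\EE e^{\langle q,Y\rangle}$. There is $C=C(\kappa,M)$ such that for all $q\in\RR^d$ and $\lambda\ge1$,
\begin{align}
\|w_q\|_\lambda&\le M\exp\big(\tfrac12\lambda\kappa^2|q|^2+C|q|\big),\label{eq:weight}\\
|m_\nu(q)|\le\big(\EE[w_q|Y|^2]\big)^{1/2}&\le2\kappa^2|q|+C\,.\label{eq:mean}
\end{align}
\end{lemma}

\begin{proof}
By Jensen's inequality, $\EE\rho\le\sqrt{2\log M}$ and $\EE e^{\langle q,Y\rangle}\ge e^{-|q|\EE|Y|}$. Hence
\begin{equation}\label{eq:logw}
\log w_q\le|q|(\kappa\rho+C_0)
\end{equation}
with $C_0=C_0(\kappa,M)$. Together with $\lambda\kappa|q|\rho\le\rho^2/2+\lambda^2\kappa^2|q|^2/2$, this gives~\eqref{eq:weight}.

Next let $s=(\EE[w_q\rho^2])^{1/2}$, which is finite by~\eqref{eq:logw}. Jensen's inequality under the density $w_q$ gives $\EE[w_q(\rho^2/2-\log w_q)]\le\log M$. By~\eqref{eq:logw},
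$$s^2\le2\kappa|q|s+2C_0|q|+2\log M\,.$$
It follows that $s\le2\kappa|q|+C_0/\kappa+\sqrt{2\log M}$. Since $(\EE[w_q|Y|^2])^{1/2}\le\kappa s+M$, we obtain~\eqref{eq:mean}.
\end{proof}

\begin{lemma}\label{lem:growth}
For $\PP\in\calP(K,M)$ the maps $G_\ell^\PP$ are well defined, and $|G_\ell^\PP(x)|\le K_{\ell+1}|x|/K+C$ for all $x$ and $0\le\ell\le L$.
\end{lemma}

\begin{proof}
The case $\ell=0$ is trivial. Assume the bound for $\ell-1$, let $X\sim\PP$, and apply~\eqref{eq:mean} with $\rho=|X|/K$, $Y=G_{\ell-1}^\PP(X)\sim\nu$ and $\kappa=K_\ell$, enlarging $M$ if needed. For every $y$,
$$|T_\ell[\nu](y)|\le|F_\ell(0)|+f_\ell\big(|y|+v_\ell(2K_\ell^2a_\ell|y|+C)\big)\le\frac{K_{\ell+1}}{K_\ell}|y|+C\,.$$
Substituting $y=G_{\ell-1}^\PP(x)$ completes the induction.
\end{proof}

The next lemma perturbs the query and the context together. The covariance formula for the derivative of attention is standard, cf.~\cite{KPM,CAP}. We keep a free H\"older exponent, which will be chosen separately in each layer.

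\begin{lemma}\label{lem:head}
Let $\rho\ge0$ satisfy $\EE e^{\rho^2/2}\le M$, and let $Y\sim\nu$ and $Y'\sim\nu'$ satisfy $|Y|,|Y'|\le\kappa\rho+M$. Let $\|A\|\le a$, $H=a\kappa^2$ and $\Delta=|Y-Y'|$. For every $s\in(0,1)$ there is $C=C(\kappa,M,a,s)$ such that, pointwise,
$$|m_\nu(AY)-m_{\nu'}(AY')|\le Ce^{C\rho}\Big(\Delta+\|(1+\rho)\Delta\|_{1/s}\exp\frac{H^2\rho^2}{2(1-s)}\Big).$$
\end{lemma}

\begin{proof}
For $t\in[0,1]$ let $Z_t=(1-t)Y+tY'$, so that $|Z_t|\le\kappa\rho+M$ and $|\dot Z_t|=\Delta$. Fix a sample point $\omega_0$, and let $\rho_0$, $\Delta_0$ and $q_t$ be the values of $\rho$, $\Delta$ and $AZ_t$ at $\omega_0$. Then $|q_t|\le a\kappa\rho_0+aM$ and $|\dot q_t|\le a\Delta_0$. Put $w_t=e^{\langle q_t,Z_t\rangle}/\EE e^{\langle q_t,Z_t\rangle}$ and $m_t=\EE[w_tZ_t]$. The quantity to be bounded is $|m_1-m_0|$.

The moment assumption on $\rho$ justifies differentiating under the expectation:
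$$\dot m_t=\EE\big[w_t(Z_t-m_t)\langle\dot q_t,Z_t\rangle\big]+\EE\big[w_t\dot Z_t\big]+\EE\big[w_t(Z_t-m_t)\langle q_t,\dot Z_t\rangle\big].$$
The first term is the tilted covariance matrix of $Z_t$ applied to $\dot q_t$. By~\eqref{eq:mean}, its norm is at most $|\dot q_t|\,\EE[w_t|Z_t|^2]\le C(1+\rho_0)^2\Delta_0$. Since $|q_t|,|m_t|\le C(1+\rho_0)$, the other two terms are bounded by
$$C(1+\rho_0)^2\,\EE[w_t(1+\rho)\Delta]\le C(1+\rho_0)^2\,\|w_t\|_{1/(1-s)}\|(1+\rho)\Delta\|_{1/s}\,.$$
Finally,~\eqref{eq:weight} gives $\|w_t\|_{1/(1-s)}\le C\exp\big(\frac{H^2\rho_0^2}{2(1-s)}+C\rho_0\big)$. Integrating over $t$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $\Delta_\ell=|Y_\ell-Y'_\ell|$, so that $\Delta_\ell\le C(1+\rho)$. Define
$$b_0(u)=\min\{1,ru\},\qquad b_\ell=b_{\ell-1}\circ\phi_{H_\ell}\,.$$
Each $b_\ell$ is nondecreasing and at most $1$. By~\eqref{eq:linear} and $r\le2$, it is a multiple of $u$ on $(0,1/2]$. In this proof, $B\preceq\tau^b$ means that $B\le C_\gamma\tau^{b-\gamma}$ for every $\gamma>0$. We show by induction that
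\begin{equation}\label{eq:claim}
\|\Delta_\ell\|_{1/u}\preceq\tau^{b_\ell(u)}\qquad\text{for each }u\in[1/2,1]\,.
\end{equation}
The proposition is the case $\ell=L$, $u=1/p$.

Let $R=\sqrt{8\log(1/\tau)}$. Then $e^{CR}\preceq1$. Moreover, $(1+\rho)^4\le Ce^{\rho^2/4}\le C\tau^2e^{\rho^2/2}$ on $\{\rho>R\}$, so
\begin{equation}\label{eq:tail}
\big\|(1+\rho)^2\mathbf 1_{\rho>R}\big\|_2\le C\tau\,.
\end{equation}

Consider $\ell=0$. If $1/u\le r$, then $\|\Delta_0\|_{1/u}\le\tau$. If $1/u>r$, then
$$\EE\big[\Delta_0^{1/u}\mathbf 1_{\rho\le R}\big]\le C(1+R)^{1/u-r}\tau^r,$$
and~\eqref{eq:tail} bounds the remaining part. This proves~\eqref{eq:claim} for $\ell=0$.

Now assume~\eqref{eq:claim} for $\ell-1$. Fix $u\in[1/2,1]$, write $H=H_\ell$, and choose
$$(s,\theta)=\begin{cases}\big(1-H^2/u,\ 1\big),&u\ge2H^2,\\[2pt] \big(1/2,\ u/(2H^2)\big),&u<2H^2.\end{cases}$$
In both cases $1/2\le s<1$, $0<\theta\le1$, and
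\begin{equation}\label{eq:choice}
\frac\theta u\cdot\frac{H^2}{1-s}=1,\qquad \theta\,b_{\ell-1}(s)=b_{\ell-1}(\psi_H(u))\,.
\end{equation}
In the second case, the last identity uses the linearity of $b_{\ell-1}$ on $(0,1/2]$. Put
$$\sigma=\tau+\|(1+\rho)\Delta_{\ell-1}\|_{1/s},\qquad \Xi=\sigma(1+\zeta)\exp\frac{H^2\rho^2}{2(1-s)}\,.$$
The induction hypothesis and~\eqref{eq:tail} give $\sigma\preceq\tau^{b_{\ell-1}(s)}$.

Since $s\ge1/2$, the error term in~\eqref{eq:defect} is at most $e^{M\rho}\Xi$. Applying Lemma~\ref{lem:head} to each head with $\kappa=K_\ell$, we get $\Delta_\ell\le Ce^{C\rho}(\Delta_{\ell-1}+\Xi)$. We also have $\Delta_\ell\le C(1+\rho)$ and $\min\{1,\Xi\}\le\Xi^\theta$. Therefore
$$\Delta_\ell\le Ce^{CR}\big(\Delta_{\ell-1}+\Xi^\theta\big)\qquad\text{on }\{\rho\le R\}\,.$$
By~\eqref{eq:choice} and $\theta/u\le2$,
$$\EE\,\Xi^{\theta/u}=\sigma^{\theta/u}\,\EE\big[(1+\zeta)^{\theta/u}e^{\rho^2/2}\big]\le2M\sigma^{\theta/u}\,.$$
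Using~\eqref{eq:tail} on $\{\rho>R\}$, we conclude that
$$\|\Delta_\ell\|_{1/u}\le Ce^{CR}\big(\|\Delta_{\ell-1}\|_{1/u}+\sigma^\theta\big)+C\tau\preceq\tau^{\min\{b_{\ell-1}(u),\,b_{\ell-1}(\psi_H(u))\}}=\tau^{b_\ell(u)}\,.$$
This completes the induction.
\end{proof}

\section{Proof of Proposition~\ref{prop:lower}}\label{sec:prop-lower}

We use atoms with Gaussian masses at rapidly increasing radii. Goldfeld et al.~\cite{GGNP} and Block et al.~\cite{BJPR} used such distributions to obtain slow rates for the smoothed empirical Wasserstein distance from a single subgaussian law. Here each scale carries a finite configuration of atoms on orthogonal axes. One head moves the atoms outwards, almost as fast as Lemma~\ref{lem:growth} permits. The other head passes the number $\xi_k$ along a chain of atoms.

The substitution $x\mapsto x/K$ replaces $a_\ell$ by $K^2a_\ell$ and preserves $v_\ell$, $f_\ell$ and $H_\ell$. Hence we assume $K=1$.

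\paragraph{The levels.} Fix a small $\eta\in(0,1)$ and define
$$K'_1=1,\qquad H'_\ell=a_\ell(K'_\ell)^2,\qquad g_\ell=2(1-\eta)H'_\ell,\qquad K'_{\ell+1}=f_\ell K'_\ell\big(1+(1-\eta)v_\ell g_\ell\big).$$
Let $u_L=1/p$ and $u_{\ell-1}=\phi_{H'_\ell}(u_\ell)$. As $\eta\to0$ we have $H'_\ell\to H_\ell$, so we may choose $\eta$ with $u_0\le\Phi(1/p)+\epsilon$. Note that $0<u_0<1$, since $0<\psi_H<1$.

Call layer $\ell$ \emph{active} if $u_{\ell-1}<u_\ell$. For an active layer, the minimum in~\eqref{eq:psi} defining $\psi_{H'_\ell}(u_\ell)=u_{\ell-1}$ is attained at
$$w_\ell=\min\{H'_\ell/u_\ell,\ 1/(2H'_\ell)\}\,.$$
We have $0<w_\ell<1$, because $u_\ell w_\ell^2\le u_{\ell-1}<u_\ell$. Starting from $t_0=1$, set
$$t_\ell=w_\ell t_{\ell-1},\qquad c_\ell=t_{\ell-1}^2-2H'_\ell t_\ell t_{\ell-1}\ge0$$
if $\ell$ is active, and $t_\ell=t_{\ell-1}$, $c_\ell=0$ otherwise. In both cases $u_{\ell-1}t_{\ell-1}^2=u_\ell t_\ell^2+c_\ell$. Summing over $\ell$ gives
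\begin{equation}\label{eq:cost}
u_0=\frac{t_L^2}p+\sum_{\ell=1}^Lc_\ell\,.
\end{equation}
We take $t=t_L$. If $u_0<1/p$, then some layer is active and $t<1$.

Let $J$ consist of $0$ and the active layers, and let $j(\ell)=\max\{j\in J:j\le\ell\}$, so that $t_{j(\ell)}=t_\ell$. For $j\in J$ and $S\subseteq\{1,\dots,L\}$ put $t_{j,S}=t_j\prod_{\ell\in S}g_\ell$.

\paragraph{The transformer.} There are at most $d-1$ pairs $(j,S)$. Assign to them distinct coordinate vectors $e_{j,S}$, all different from the last coordinate vector $e_*$. We call the first $d-1$ coordinates of a token its \emph{position} and the last one its \emph{mark}. Let
$$U_\ell=\sum_{j\in J}\ \sum_{S\subseteq\{\ell+1,\dots,L\}}e_{j,S\cup\{\ell\}}\,e_{j,S}^\top\,,$$
which has norm one. Layer $\ell$ has $F_\ell(x)=f_\ell x$ and a first head
$$A_{\ell1}=a_\ell U_\ell,\qquad V_{\ell1}=(1-\eta)v_\ell U_\ell^\top\,.$$
An active layer also has a second head
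$$A_{\ell2}=a_\ell\,e_{j(\ell-1),\emptyset}\,e_{\ell,\emptyset}^\top,\qquad V_{\ell2}=\eta v_\ell\,e_*e_*^\top\,.$$
This transformer is admissible. The first head acts only on positions and the second only on marks. All attention weights depend only on positions.

\paragraph{The distributions.} Let $R_k=k!$, so that $N_k=e^{R_k^2/2}$, and let $c>0$ be small. Generation $k\ge1$ consists of the labels $\alpha=(k,j,S)$, with positions and masses
$$z_\alpha=R_kt_{j,S}\,e_{j,S},\qquad \pi_\alpha=c\,2^{-k}e^{-|z_\alpha|^2/2}=N_k^{-t_{j,S}^2+o(1)}\,.$$
All the remaining mass is put at one position $z_\circ$, chosen so that the mean position is zero. We divide this mass among labels $\circ_k$ $(k\ge1)$, of mass $\pi_{(k,0,\emptyset)}$, and one label $\circ$, which has mass at least $1/2$ when $c$ is small. The label $(k,0,\emptyset)$ gets the mark $\xi_k$, the label $\circ_k$ gets the mark $-\xi_k$, and all other labels get the mark $0$.

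This defines centered distributions $\PP^\xi$ satisfying (b). As $c\to0$ we have $z_\circ\to0$. Hence, for small $c$ and all $\xi$,
$$\int e^{|x|^2/2}d\PP^\xi\le e^{|z_\circ|^2/2}(1+c\sqrt e)+cd\sqrt e\le\frac32\,.$$
Lemma~\ref{lem:subgaussian} in the appendix now gives (a).

\medskip
Let $z_\alpha^\ell$ be the position of $G_{\ell-1}^{\PP^\xi}(x_\alpha(\xi))$, the token entering layer $\ell$. For active $\ell$, let $\omega_\ell(\alpha,\alpha')$ be the attention weight that label $\alpha$ gives to label $\alpha'$ in the second head, so that $\sum_{\alpha'}\omega_\ell(\alpha,\alpha')=1$. Neither quantity depends on $\xi$.

\begin{lemma}\label{lem:chain}
For every $1\le\ell\le L$ and every $(j,S)$ there is a number $y^\ell_{j,S}$ such that, as $k\to\infty$,
\begin{equation}\label{eq:position}
z^\ell_{(k,j,S)}=R_k\big(y^\ell_{j,S}\,e_{j,S}+o(1)\big),\qquad\text{and}\quad y^\ell_{j,S}=K'_\ell t_{j,S}\ \text{ if }S\subseteq\{\ell,\dots,L\}\,.
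\end{equation}
If $\ell$ is active, then
\begin{equation}\label{eq:hop}
\omega_\ell\big((k,\ell,\emptyset),(k,j(\ell-1),\emptyset)\big)\ge N_k^{-c_\ell-o(1)}\,.
\end{equation}
\end{lemma}

\begin{proof}
Statement~\eqref{eq:position} holds for $\ell=1$. Assume it for $\ell$. Consider a query $q=R_k(b\,e_{j',S'}+o(1))$ with $b>0$ and $S'\subseteq\{\ell,\dots,L\}$. Call $\alpha'=(k,j',S')$ its target, and let $s_\alpha=\pi_\alpha e^{\langle q,z_\alpha^\ell\rangle}$ be the unnormalized attention weights. We claim that
\begin{equation}\label{eq:scores}
s_{\alpha'}=N_k^{2bK'_\ell t_{j',S'}-t_{j',S'}^2+o(1)},\qquad \sum_{\alpha\ne\alpha'}s_\alpha\big(1+|z_\alpha^\ell|\big)\le N_k^{o(1)}\,.
\end{equation}
The first estimate follows directly from~\eqref{eq:position}. For the second, Lemma~\ref{lem:growth} gives $|z_\alpha^\ell|\le C(1+|z_\alpha|)$ for every label. We distinguish three kinds of labels.
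\begin{enumerate}
\item The labels at $z_\circ$ and those of generations before $k$ have $|z^\ell_\alpha|\le CR_{k-1}=o(R_k)$. Together they contribute at most $e^{o(R_k^2)}$.
\item The fewer than $d$ labels $\alpha\ne\alpha'$ of generation $k$ have $\langle q,z_\alpha^\ell\rangle=o(R_k^2)$, by~\eqref{eq:position} and orthogonality. They also contribute at most $e^{o(R_k^2)}$.
\item A label of generation $k'>k$ contributes at most $c2^{-k'}\exp\big(-|z_\alpha|^2/2+CR_k(1+|z_\alpha|)\big)$. Since $|z_\alpha|\ge R_{k+1}\min_{j,S}t_{j,S}$, this is at most $c2^{-k'}$ for large $k$. The total is at most $cd$.
\end{enumerate}
This proves~\eqref{eq:scores}.

Suppose $\ell$ is active. In the second head, the label $(k,\ell,\emptyset)$ has target $(k,j(\ell-1),\emptyset)$ and $b=a_\ell K'_\ell t_\ell$. Thus $s_{\alpha'}=N_k^{-c_\ell+o(1)}$. Since $c_\ell\ge0$, the sum of all the weights is at most $N_k^{o(1)}$, and~\eqref{eq:hop} follows.

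Now consider the first head and a label $(k,j,S)$. If $S\not\subseteq\{\ell+1,\dots,L\}$, its query is $o(R_k)$. By~\eqref{eq:mean} the attention output is then $o(R_k)$, so we may take $y^{\ell+1}_{j,S}=f_\ell y^\ell_{j,S}$. If $S\subseteq\{\ell+1,\dots,L\}$, the target is $(k,j,S\cup\{\ell\})$ and $b=a_\ell K'_\ell t_{j,S}$. The exponent of $s_{\alpha'}$ in~\eqref{eq:scores} is
$$g_\ell t_{j,S}^2(2H'_\ell-g_\ell)=2\eta H'_\ell g_\ell t_{j,S}^2>0\,.$$
Hence the attention output is $z^\ell_{\alpha'}+o(1)=R_k\big(K'_\ell g_\ell t_{j,S}\,e_{j,S\cup\{\ell\}}+o(1)\big)$. Applying $V_{\ell1}$, the residual connection and $F_\ell$, we find
$$y^{\ell+1}_{j,S}=f_\ell K'_\ell t_{j,S}\big(1+(1-\eta)v_\ell g_\ell\big)=K'_{\ell+1}t_{j,S}\,.$$
This is~\eqref{eq:position} for $\ell+1$.
\end{proof}

It remains to prove (c) and (d). Layer $\ell$ acts on the vector $\chi$ of marks by
\begin{equation}\label{eq:marks}
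\chi(\alpha)\longmapsto f_\ell\Big(\chi(\alpha)+\eta v_\ell\sum_{\alpha'}\omega_\ell(\alpha,\alpha')\chi(\alpha')\Big),
\end{equation}
where the sum is omitted if $\ell$ is inactive. This is a positive linear operator, bounded in the supremum norm. Therefore (c) holds with $\lambda_k=\lambda_k^+-\lambda_k^-$, where $\lambda_k^+,\lambda_k^-\ge0$ are the images, after $L$ layers, of the indicators of $(k,0,\emptyset)$ and $\circ_k$.

Let $\alpha_k=(k,j(L),\emptyset)$, which has mass $N_k^{-t^2+o(1)}$. In~\eqref{eq:marks}, keep only the term~\eqref{eq:hop} in each active layer and the residual term in each inactive layer. This gives
$$\lambda_k^+(\alpha_k)\ge N_k^{-\sum_\ell c_\ell-o(1)}\,.$$
The labels $\circ_k$ and $\circ$ have the same position in every layer, so $\omega_\ell(\alpha,\circ_k)\le\pi_{\circ_k}/\pi_\circ\le2/N_k$ for all $\alpha$. By induction over the layers, $\lambda_k^-(\alpha)\le C/N_k$ for $\alpha\ne\circ_k$, and $\lambda_k^-(\circ_k)\le C$. In particular, $\sum_\alpha\pi_\alpha\lambda_k^-(\alpha)\le C/N_k$. By~\eqref{eq:cost},
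$$\pi_{\alpha_k}^{1/p}\lambda_k(\alpha_k)\ge N_k^{-u_0-o(1)}-\frac C{N_k}\,,$$
and for $p=1$ the same bound holds for $\sum_\alpha\pi_\alpha\lambda_k(\alpha)$. The last term is negligible because $u_0<1$. This proves (d) and the proposition.\qed

\section{Proof of the Lower Bound in Theorem~\ref{th:rate}}\label{sec:lower}

First suppose $\beta_p=1/2$. Take one head per layer, $A_\ell=0$, $F_\ell(x)=f_\ell x$, $V_1=v_1I_d$, and $V_\ell=0$ for $\ell>1$. Let $\PP=\mathcal N(0,K^2I_d)$. Both errors are then fixed positive multiples of $|\frac1n\sum_iX_i|$. They are smaller than $n^{-1/2-\epsilon}$ with probability $O(n^{-\epsilon})$, and the Borel--Cantelli lemma applies with $n_k=2^k$.

Now suppose $\beta_p=\Phi(1/p)<1/2$. Apply Proposition~\ref{prop:lower} with enough accuracy that $u_0<\min\{1/2,\beta_p+\epsilon\}$. Then $t<1$, and we can choose $\gamma>0$ with
\begin{equation}\label{eq:gamma}
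t^2<1-\gamma,\qquad \frac{u_0+2\gamma}{1-\gamma}<\beta_p+\epsilon\,.
\end{equation}
Let $n_k=\lfloor N_k^{1-\gamma}\rfloor$. For each $n$, let $\widehat Y_1,\dots,\widehat Y_n$ be the outputs under consideration. We use only that they are measurable functions of $(X_1,\dots,X_n)$.

Choose the $\xi_k$ independently and uniformly from $[0,1]$. Independently of them, draw an iid sequence of labels from $\pi$, and let $X_i$ be the point $x_\alpha(\xi)$ belonging to the $i$-th label. Given $\xi$, the $X_i$ are iid with law $\PP^\xi$. Let $I_k$ be the set of $i\le n_k$ with label $\alpha_k$. Let $B_k$ be the event that $|I_k|\ge n_k\pi_{\alpha_k}/2$ and that neither of the two labels carrying $\xi_k$ occurs among the first $n_k$. By (b), (d) and Chebyshev's inequality,
$$\mathbf P(B_k^c)\le\frac{n_k}{N_k}+\frac4{n_k\pi_{\alpha_k}}\le N_k^{-\gamma}+N_k^{-(1-\gamma-t^2)+o(1)},$$
which is summable in $k$.

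Take $n=n_k$. Condition on a sequence of labels in $B_k$ and on all marks other than $\xi_k$. The outputs $\widehat Y_i$ are then fixed, while $\xi_k$ is still uniform. By (c), the last coordinate $D_k$ of
$$\frac1{|I_k|}\sum_{i\in I_k}\Big(G_L^{\PP^\xi}(X_i)-\widehat Y_i\Big)$$
is an affine function of $\xi_k$ with slope $\lambda_k(\alpha_k)$, which is positive for large $k$. Hence $|D_k|\ge N_k^{-\gamma}\lambda_k(\alpha_k)$, except with conditional probability at most $2N_k^{-\gamma}$. When this inequality holds and $k$ is large, Jensen's inequality, (d) and~\eqref{eq:gamma} give
$$\calE_p(n_k)\ge\Big(\frac{|I_k|}{n_k}\Big)^{1/p}|D_k|\ge N_k^{-u_0-2\gamma}\ge n_k^{-\beta_p-\epsilon}\,.$$
For $p=1$, the last coordinate of $\int G_L^{\PP^\xi}d\PP^\xi-\frac1n\sum_i\widehat Y_i$ is also affine in $\xi_k$, with slope $\sum_\alpha\pi_\alpha\lambda_k(\alpha)$. The last part of (d) therefore gives the same bound for $\calE_\pool(n_k)$, with the same exceptional probability.

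By the Borel--Cantelli lemma, these bounds hold for all large $k$, almost surely with respect to the marks and the labels. By Fubini's theorem there is a fixed $\xi$ for which this is true almost surely with respect to the labels. We take $\PP=\PP^\xi$.\qed

\section{Proof of the Upper Bound in Theorem~\ref{th:rate}}\label{sec:upper}

By Section~\ref{sec:notation} we may assume $\PP\in\calP(K,M_0)$ for a fixed $M_0$. Given the sample, we will apply Proposition~\ref{prop:upper} on the space $\{1,\dots,n\}$ with the uniform measure, taking
$$\rho(i)=\rho_i=|X_i|/K,\qquad Y_\ell(i)=G_\ell^{\PP_n}(X_i),\qquad Y'_\ell(i)=G_\ell^\PP(X_i),\qquad r=2,\qquad\tau=n^{-1/2}\,.$$
Then $Y_0=Y'_0$, and the first relation in~\eqref{eq:defect} holds by definition. To check the second, we use the usual second moment argument for self-normalized importance sampling, cf.~\cite{APSS}.

Fix a layer $\ell$ and a head $h$. The vectors $Z_j=G_{\ell-1}^\PP(X_j)$ are iid. Denote their law by $\nu$ and their empirical measure by $\nu_n$, and let $q_i=A_{\ell h}Z_i$. By Lemma~\ref{lem:growth} and~\eqref{eq:mean},
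\begin{equation}\label{eq:sizes}
|Z_j|\le K_\ell\rho_j+C,\qquad |q_i|\le a_\ell K_\ell\rho_i+C,\qquad |m_\nu(q)|\le C(1+|q|)\,.
\end{equation}
We have
\begin{equation}\label{eq:ratio}
m_{\nu_n}(q_i)-m_\nu(q_i)=\frac{\frac1n\sum_jD_{ij}}{\frac1n\sum_je^{\langle q_i,Z_j\rangle}},\qquad D_{ij}=\big(Z_j-m_\nu(q_i)\big)e^{\langle q_i,Z_j\rangle}\,.
\end{equation}
Given $X_i$, the vectors $D_{ij}$ with $j\ne i$ are independent and centered. By~\eqref{eq:sizes},
$$|D_{ij}|^2\le C\exp\big((2K_\ell|q_i|+1)\rho_j+C|q_i|\big)\le Ce^{\rho_j^2/2}\exp\big(2K_\ell^2|q_i|^2+C|q_i|\big).$$
Since $K_\ell|q_i|\le H_\ell\rho_i+C$, there is a constant $C_1$ for which
$$\zeta_{i\ell h}=\frac1{\sqrt n}\Big|\sum_{j\ne i}D_{ij}\Big|\,e^{-H_\ell^2\rho_i^2-C_1\rho_i}\qquad\text{satisfies}\qquad\EE[\zeta_{i\ell h}^2\mid X_i]\le C\,.$$
Let $\zeta_i=1+\sum_{\ell,h}\zeta_{i\ell h}$. Then $\EE[(1+\zeta_i^2)e^{\rho_i^2/2}]\le C$. By Markov's inequality, with probability at least $1-\delta$,
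\begin{equation}\label{eq:event}
\frac1n\sum_{i=1}^n(1+\zeta_i^2)e^{\rho_i^2/2}\le\frac C\delta\,.
\end{equation}

From now on assume~\eqref{eq:event}, and let constants depend on $\delta$. Then $\PP_n\in\calP(K,C)$, so Lemma~\ref{lem:growth} gives $|Y_\ell|,|Y'_\ell|\le K_{\ell+1}\rho+C$. By Jensen's inequality, the denominator in~\eqref{eq:ratio} is at least $\exp(-|q_i|\frac1n\sum_j|Z_j|)\ge e^{-C|q_i|}$. For the diagonal term we use $H_\ell\le H_\ell^2+\frac14$ and $e^{\rho_i^2/2}\le Cn$:
$$\frac{|D_{ii}|}n\le\frac Cn\,e^{H_\ell\rho_i^2+C\rho_i}\le\frac C{\sqrt n}\,e^{H_\ell^2\rho_i^2+C\rho_i}\,.$$
Combining these estimates,
$$|m_{\nu_n}(q_i)-m_\nu(q_i)|\le\frac{C\zeta_i}{\sqrt n}\,e^{H_\ell^2\rho_i^2+C\rho_i}\,.$$
Now $Y'_\ell=T_\ell[\nu](Y'_{\ell-1})$, while the law of $Y'_{\ell-1}$ on $\{1,\dots,n\}$ is $\nu_n$. Summing over the heads and using that $F_\ell$ is Lipschitz, we obtain~\eqref{eq:defect} with $\zeta(i)=C\zeta_i$ and a large enough constant $M$. Proposition~\ref{prop:upper} yields
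$$\calE_p(n)\le Cn^{-\frac12\min\{1,\,2\Phi(1/p)\}+\epsilon}=Cn^{-\beta_p+\epsilon}\,.$$

Finally,
$$\calE_\pool(n)\le\calE_1(n)+\Big|\frac1n\sum_iG_L^\PP(X_i)-\int G_L^\PP\,d\PP\Big|\,.$$
By Lemma~\ref{lem:growth} and Chebyshev's inequality, the last term is at most $Cn^{-1/2}$ with probability at least $1-\delta$. Replacing $\delta$ by $\delta/2$ completes the proof.\qed

\section{Proof of Theorem~\ref{th:holder}}\label{sec:holder}

For the upper bound we may again assume $\PP,\QQ\in\calP(K,M_0)$, and $\PP\ne\QQ$. By Lemma~\ref{lem:growth} the left-hand side of~\eqref{eq:holder} is bounded, so we may assume $\tau=W_p(\PP,\QQ)\le1$. Let $(X,X')$ be an optimal coupling, and put
$$\rho=\max\{|X|,|X'|\}/K,\qquad \zeta=0,\qquad Y_\ell=G_\ell^\PP(X),\qquad Y'_\ell=G_\ell^\QQ(X')\,.$$
Then $\EE e^{\rho^2/2}\le2M_0$, and by Lemma~\ref{lem:growth} the hypotheses of Proposition~\ref{prop:upper} hold with $r=p$. Since $\Phi(u)\le u$, we have $\min\{1,p\Phi(1/p)\}=\theta_p$. As $(Y_L,Y'_L)$ is a coupling of $\calT(\PP)$ and $\calT(\QQ)$, this proves~\eqref{eq:holder} for $\theta<\theta_p$.

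Now let $\theta>\theta_p$, and apply Proposition~\ref{prop:lower} with enough accuracy that $pu_0<\theta$. Let $\PP$ correspond to $\xi=0$, and let $\QQ_k$ correspond to $\xi_k=1$ with all other $\xi_{k'}=0$. By (b), $W_p(\PP,\QQ_k)\le KN_k^{-1/p}$. By (c), the last coordinate vanishes under $\calT(\PP)$. Under $\calT(\QQ_k)$ it equals $\lambda_k(\alpha_k)$ with probability at least $\pi_{\alpha_k}$. By (d),
$$W_p\big(\calT(\PP),\calT(\QQ_k)\big)\ge\pi_{\alpha_k}^{1/p}\lambda_k(\alpha_k)\ge N_k^{-u_0-o(1)}\,.$$
Since $u_0<\theta/p$, this contradicts~\eqref{eq:holder} for large $k$.\qed

\begin{remark}\label{rem:small}
The first head and the sets $S$ in Section~\ref{sec:prop-lower} serve only to attain the factor $1+2v_\ell H_\ell$ in~\eqref{eq:horizon}. If we delete that head and keep only $S=\emptyset$, the same proof applies with $K'_{\ell+1}=f_\ell K'_\ell$. It gives both lower bounds with one head per layer in dimension $L+2$, for the horizons $a_\ell(Kf_1\cdots f_{\ell-1})^2$. These horizons approach the $H_\ell$ as $v_1,\dots,v_{L-1}\to0$. For $L=1$ they coincide, so the one-layer exponents are attained by a single head in dimension $3$.
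\end{remark}

\appendix

\section{Missing Proofs}

\subsection{A Criterion for Subgaussianity}

\begin{lemma}\label{lem:subgaussian}
If $\EE X=0$ and $\EE e^{|X|^2/2}\le3/2$, then $X$ is $1$-subgaussian.
\end{lemma}

\begin{proof}
For $x\ge0$ we have $e^{2x}-1-2x\le2(e^x-1)^2$, because the right side minus the left side vanishes at $0$ and has derivative $2(e^x-1)^2$. For $a,b\ge0$, the Cauchy--Schwarz inequality then gives
$$\sum_{j\ge2}\frac{(ab)^j}{j!}\le\big(e^{a^2}-1-a^2\big)^{1/2}\big(e^{b^2}-1-b^2\big)^{1/2}\le2\big(e^{a^2/2}-1\big)\big(e^{b^2/2}-1\big).$$
Taking $a=|q|$ and $b=|X|$, and using $\EE X=0$, we get
$$\EE e^{\langle q,X\rangle}\le1+2\big(e^{|q|^2/2}-1\big)\big(\EE e^{|X|^2/2}-1\big)\le e^{|q|^2/2}\,,$$
as required.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:constant}}

The claims about $\beta_2$ follow from~\eqref{eq:product}. If $H\le1/2$, then $\Phi(1)\ge\Phi(1/2)=1/2$, so $\beta_1=1/2$.

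For $H>1/2$ write $H=1/(2\cos\vartheta)$ with $0<\vartheta<\pi/2$. Let $k_*\ge0$ be the largest integer with $(k_*+1)\vartheta\le\pi/2$. For $0\le k\le k_*+1$ put
$$y_k=H\,\frac{\sin((k+2)\vartheta)}{\sin((k+1)\vartheta)}=\frac12+\frac12\tan\vartheta\,\cot((k+1)\vartheta)\,.$$
This sequence is decreasing, with $y_0=1$ and $y_{k_*}\ge1/2>y_{k_*+1}$. The recurrence for sines gives $y_{k+1}=1-H^2/y_k$ for $k\le k_*$. In particular, $y_k\ge2H^2$ if and only if $y_{k+1}\ge1/2$.

It follows that $\phi_H(y_k)=y_{k+1}$ for $k<k_*$, and that $\phi_H(y_{k_*})=y_{k_*}/(4H^2)<1/2$. By~\eqref{eq:linear}, each further application of $\phi_H$ divides by $4H^2$. Therefore
$$\beta_1=\begin{cases}1/2,&L\le k_*,\\ y_{k_*}(4H^2)^{-(L-k_*)}<1/2,&L>k_*.\end{cases}$$
The condition $L\le k_*$ means $\vartheta\le\pi/(2L+2)$, which is the stated bound on $H$.\qed

\end{document}
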